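\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\kn}{\mathrm{kn}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
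\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Xr}{\overline{\mathcal{X}}}
\newcommand{\Wr}{\overline{W}}
\newcommand{\Cr}{\bar{\mathcal{C}}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}

\title{Adjunction and invariance of \(\gl(m|k)\) link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky categorified the \(\gl(m|k)\) link invariant by means of a Koszul differential on the Hilbert scheme of points on \(\CC^2\). We give a simpler proof of their theorem, in which both Markov moves and the skein relation come from one adjunction formula.
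\end{abstract}

\maketitle

\section{Introduction}

Oblomkov and Rozansky \cite{OR16} represent braids by matrix factorizations. Their construction is a homomorphism to a monoidal category,
\[\Phi_n:\Br_n\to\MF_n^{\st}=\MF_{\GL_n}\bigl((\gl_n\times \mathrm{T}^*\Fl\times \mathrm{T}^*\Fl\times\CC^n)^{\st},W\bigr),\]
which we describe in section~\ref{sec:background}. In \cite{OR18} they pass from this category to equivariant two-periodic complexes on the Hilbert scheme of \(n\) points in the plane. This is done by a Chern functor
\[\CH:\MF_n^{\st}\to\mathscr{D}^{\mathrm{per}}_{T_{qt}}(\Hilb_n),\qquad T_{qt}=\CC^*\times\CC^*.\]

Let \(\calB\) be dual to the bundle with fibers \(\CC[x,y]/I\), and fix \(m,k\ge0\). The monomial \(x^my^k\) gives a section of \(\calB^\vee\). Contraction with it is a differential \(D_{x^my^k}\) on \(\mathcal{T}r(\beta)=\CH(\Phi_n(\beta))\otimes\Lambda^\bullet\calB\), and the total homology is denoted by
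\[\HH_{m|k}(\beta)=\mathbb{H}(\mathcal{T}r(\beta),D_{x^my^k}).\]
We write degrees as monomials in \(\bQ=\bq^2\) and \(\bT\). The variables \(x\) and \(y\) have degrees \(\bQ\) and \(\bQ^{-1}\bT^2\), and all differentials have degree \(\bT\). This forces \(\Lambda^j\calB\) to be shifted by \(\ba^j\), where
\[\ba=\bQ^{N}\bT^{2k-1},\qquad N=m-k.\]

The following is the main theorem of \cite{OR22}, with the grading shifts written out.

\begin{theorem}\label{thm:main}
Suppose that \(\beta\in\Br_n\) has writhe \(w\) and that its closure \(L(\beta)\) has \(c\) components. Up to isomorphism, the doubly graded vector space
\[\bq^{\,n-N(n-w)}\,\bT^{-w-k(n-w-c)}\;\HH_{m|k}(\beta)\]
depends only on the isotopy class of \(L(\beta)\). It is finite dimensional in each \(\bq\)-degree, and its Euler characteristic is the \(\gl(m|k)\)-quantum invariant of \(L(\beta)\).
\end{theorem}

Here the quantum invariant \(P\) is that of the vector representation, with its framing dependence removed. It satisfies \cite[\S\S3--4]{QS}
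\begin{equation}\label{eq:P}
\bq^{N}P(L_-)-\bq^{-N}P(L_+)=(\bq-\bq^{-1})P(L_0),\qquad P(\mathrm{unknot})=\frac{\bq^N-\bq^{-N}}{\bq-\bq^{-1}}.
\end{equation}

The proof in \cite{OR22} convolves a braid with a crossing and restricts the result to the diagonal. To control the outcome it imports a structure lemma \cite[Lemma 3.5.1]{OR22}, the technical core of the invariance proof in \cite{OR16}. Conjugation is treated separately, with a homotopy between two differentials and the trace property of \(\CH\).

We never compute this convolution. A crossing is invertible, so it can be moved to the first argument of a \(\Hom\):
\begin{equation}\label{eq:key}
\HH_{m|k}(\sigma\beta)\cong\Hom(\Cr_{\sigma^{-1}},\Cr_\beta\otimes\calK)\cong\HH_{m|k}(\beta\sigma),\qquad \sigma=\sigma_i^{\pm1}.
\end{equation}
Here \(\Cr_\beta\) is the reduced form of \(\Phi_n(\beta)\) and \(\calK\) is a Koszul complex. The formula contains conjugation invariance. Moreover \(\Cr_{\sigma^{-1}}\) is a line bundle on a smooth subvariety. As a result, stabilization needs only the \(\Tor\) sheaves of two smooth subvarieties, and the skein relation needs only two short exact sequences. From the earlier papers we take the construction of \(\Phi_n\) and \(\CH\), in the form of Propositions~\ref{prop:braids} and~\ref{prop:CH}. We use no invariance theorem for the triply graded homology.

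Several ingredients are due to others. The projective bundle of section~\ref{sec:bundle}, and the use of the vanishing of its cohomology, come from \cite{OR16,OR22}; see also \cite{GNR}. The two forms of a crossing in Lemma~\ref{lem:central} correspond to the kernels of Riche and Bezrukavnikov \cite{Riche,BR} on the Grothendieck and Springer resolutions; see \cite{AK} for their use with matrix factorizations. For Soergel bimodules, adjunctions are a familiar tool in the study of Markov moves \cite{GHMN}. Differentials of the type considered here were anticipated in \cite{GORS,GGS}.

\section{Background on matrix factorizations}\label{sec:background}

\subsection{Conventions}

Let \(\calY\) be a smooth quasi-projective \(T_{qt}\)-variety with a function \(W\) of degree \(\bT^2\). We write \(\MF(\calY,W)\) for the derived category of equivariant coherent factorizations of \(W\). Functors are derived, and we use adjunction and the projection formula freely \cite[\S3]{BFK}. The symbol \(\Hom\) means the doubly graded space of morphisms of all degrees. A monomial in front of an object multiplies the degrees of its sections by that monomial; thus \(\bT=[-1]\). A sheaf annihilated by \(W\) is regarded as a factorization with zero differential.

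We need two standard facts.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] Let \(E\) be a vector bundle, and let \(s\), \(t\) be homogeneous sections of \(E^\vee\), \(E\) with \(\langle s,t\rangle=W\). The Koszul factorization \((\Lambda^\bullet E,\ s\lrcorner+t\wedge)\) is isomorphic to \(\calO_{\{s=0\}}\) if \(s\) is regular. It is isomorphic to a shift of \(\det E\otimes\calO_{\{t=0\}}\) if \(t\) is regular.
\item[(b)] Let \(\iota:Z\to\calY\) be a smooth invariant closed subvariety and \(\calA\) a coherent sheaf annihilated by \(W\). Then \(\iota^*\calA\) is an iterated extension of the objects \(\bT^{-j}\,\Tor_j(\calA,\calO_Z)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) see \cite[\S3]{BFK}; the isomorphisms are the projections to the bottom and top exterior powers. For (b), take a finite resolution \(\calE_\bullet\to\calA\) by locally free factorizations. Then \(\iota^*\calA\) is the totalization of the complex \(\iota^*\calE_\bullet\). The homology objects of this complex are the \(\Tor\) sheaves, so its canonical truncations give the required extensions.
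\end{proof}

\subsection{The braid group functor}

Let \(V=\CC^n\). For a complete flag \(F\) in \(V\), let \(\frb_F\) be its stabilizer in \(\gl_n\), let \(\frn_F\subset\frb_F\) be the nilradical, and put \(\calL_i=F_i/F_{i-1}\). For a second flag \(F'\) put \(\calL'_i=F'_i/F'_{i-1}\). A triple \((X,Y,v)\) is \emph{stable} if \(\CC\langle X,Y\rangle v=V\). The full and the reduced spaces are
\begin{align*}
\calX_n&=\{(X,F,Y_1,F',Y_2,v)\mid Y_1\in\frn_F,\ Y_2\in\frn_{F'}\}^{\st}/\GL_n,& W&=\Tr\, X(Y_1-Y_2),\\
\Xr_n&=\{(X,F,F',Y_2,v)\mid X\in\frb_F,\ Y_2\in\frn_{F'}\}^{\st}/\GL_n,& \Wr&=-\Tr\, XY_2,
\end{align*}
where every triple \((X,Y_j,v)\) that occurs must be stable. The group acts freely, and both quotients are smooth quasi-projective varieties. The degrees of \(X\), \(Y_j\), \(v\) are \(\bQ\), \(\bQ^{-1}\bT^2\), \(1\).

The category \(\MF_n^{\st}=\MF(\calX_n,W)\) is monoidal under the convolution
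\[\calF\star\calG=\pi_{13*}(\pi_{12}^*\calF\otimes\pi_{23}^*\calG).\]
The maps \(\pi_{ij}\) are defined on the analogous space with three points of \(\mathrm{T}^*\Fl\), and they leave \(X\) and \(v\) unchanged. The unit \(\one\) is the structure sheaf of \(\{F=F',\,Y_1=Y_2\}\).

The Kn\"orrer functor \(\Phi_{\kn}:\MF(\Xr_n,\Wr)\to\MF_n^{\st}\) pulls an object back to \(\{X\in\frb_F\}\subset\calX_n\), pushes it forward to \(\calX_n\), and tensors it with \(\det\frn_F^{-1}\). Its grading is chosen so that \(\Phi_{\kn}(\calO_\Delta)\cong\one\), where \(\Delta=\{F=F'\}\subset\Xr_n\).

\subsection{Generators and induction}

On \(\Xr_n\), let \(x_i\) be the eigenvalue of \(X\) on \(\calL_i\). Let \(\Pi_i\) be the variety of pairs of flags with \(F_j=F'_j\) for all \(j\ne i\). Over \(\Pi_i\), the operator \(X-x_{i+1}\) induces a map \(\calL'_i\to\calL_i\). We denote its zero locus by \(S_i\subset\Xr_n\).

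For each pair of flags this is one nonzero linear condition on \(X\in\frb_F\), so \(S_i\) is smooth. The condition implies \(X\in\frb_{F'}\), so \(\Wr\) vanishes on \(S_i\). The intersection
\[R_i=S_i\cap\Delta=\{F=F',\ x_i=x_{i+1}\}\]
is the zero divisor in \(S_i\) of the natural map \(\calL_i'\to\calL_{i+1}\). Thus \(\calO_{S_i}(-R_i)=\calL'_i\otimes\calL_{i+1}^{-1}\).

Induction uses the maps
\[\Xr_{n-1}\times\CC\xleftarrow{\ p\ }Z=\{F_1=F_1'\}\xrightarrow{\ \iota\ }\Xr_n,\]
where \(p\) records the data induced on \(\bar V=V/F_1\) together with the eigenvalue \(x_1\). For \(\beta\in\Br_{n-1}\), let \(1\sqcup\beta\in\Br_n\) be its image under \(\sigma_i\mapsto\sigma_{i+1}\).

\begin{proposition}[\cite{OR16}]\label{prop:braids}
The functor \(\Phi_{\kn}\) is fully faithful. The homomorphism \(\Phi_n\) has the form \(\Phi_n(\beta)=\Phi_{\kn}(\Cr_\beta)\), where
\begin{gather}
\Cr_1=\calO_\Delta,\qquad \Cr_{\sigma_i}=\bq^{-1}\calO_{S_i}(-R_i),\qquad \Cr_{\sigma_i^{-1}}=\bq^{-1}\calO_{S_i},\label{eq:gens}\\
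\Cr_{1\sqcup\beta}\cong\iota_*p^*(\Cr_\beta\boxtimes\calO_\CC).\label{eq:ind}
\end{gather}
\end{proposition}

This is the definition of \(\Phi_n\), together with the basic properties of the Kn\"orrer and induction functors \cite[Propositions 5.1, 6.1, 6.2, 7.1 and Lemma 12.3]{OR16}. We have stated it without coordinates. For \(n=2\) the equation of \(S_1\) is \(g_{11}(x_{11}-x_{22})+g_{21}x_{12}=0\), and the crossings of \cite{OR16} are the rank one Koszul factorizations built on this function. The twist \(\langle-\chi_1,\chi_2\rangle\) between them is \(\calO(R_1)\).

We have also made the line bundles and shifts explicit. They are placed so that \(\calO_\Delta\) goes to the unit and the two crossings are inverse to each other. The generators then act on the variables \((X,F)\) by the kernels of \cite{Riche,BR}. Twisting all the \(\Cr_\beta\) by one line bundle, or conjugating them by a line bundle on \(\Fl\), would not change the homology. Regrading the generators would multiply it by a monomial raised to the power \(w\).

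\subsection{The Chern functor}\label{sec:chern}

The functor \(\CH\) of \cite{OR18} is a composition of four steps, which are also described in \cite[\S3.1]{OR22}.
\begin{enumerate}
\item A Kn\"orrer equivalence adjoins a vector and a covector.
\item One pulls back to the space where the first point of \(\mathrm{T}^*\Fl\) is the translate of the second by a new variable \(g\in\GL_n\).
\item One pushes forward along the moment map \((F',Y_2)\mapsto Y_2\).
\item Linear Koszul duality near \(g=1\) produces a complex on \(\Hilb_n\). Viewed as a complex on the ambient space of matrices \(X,Y_2\), vectors and covectors, the result is the restriction to \(g=1\).
\end{enumerate}
In those papers step (3) is written as a tensor product with a Koszul factorization followed by a projection. By Lemma~\ref{lem:standard}(a), that factorization is the structure sheaf of the graph of the moment map.

\begin{proposition}[\cite{OR18}]\label{prop:CH}
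For every \(\calF\in\MF_n^{\st}\) there is an isomorphism \(\mathbb{H}(\CH(\calF))\cong\Hom(\one,\calF)\).
\end{proposition}

This formula also fixes the overall grading of \(\CH\). The order of the arguments is the one given by the adjunction in \cite[Theorem 1.0.1]{OR18}; in \cite[\S3.5]{OR22} they are printed in the opposite order.

\section{Markov moves}

The goal of this section is to prove two statements.

\begin{proposition}\label{prop:move1}
If \(\alpha,\beta\in\Br_n\), then \(\HH_{m|k}(\alpha\beta)\cong\HH_{m|k}(\beta\alpha)\).
\end{proposition}

\begin{proposition}\label{prop:move2}
If \(n\ge2\) and \(\beta\in\Br_{n-1}\), then
\[\HH_{m|k}(\sigma_1(1\sqcup\beta))\cong\bq^{-1}\bT\,\HH_{m|k}(\beta),\qquad
\HH_{m|k}(\sigma_1^{-1}(1\sqcup\beta))\cong\bq^{-1}\ba\,\HH_{m|k}(\beta).\]
\end{proposition}

We stabilize on the first strand. Conjugation by the half twist shows that Markov's theorem also holds in this form.

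\subsection{The Koszul complex}

Let \(\calK_j\), \(j=1,2\), be the complex \(\bigoplus_l\ba^l\Lambda^lV^\vee\) whose differential is contraction with \(X^mY_j^kv\). We write \(\calK=\calK_2\) on any space that carries the triple \((X,Y_2,v)\). On \(\Hilb_n\) this is the complex \((\Lambda^\bullet\calB,D_{x^my^k})\).

The functor \(\Phi_{\kn}\) and the four steps of section~\ref{sec:chern} consist of tensor products, pull-backs and push-forwards. All the maps involved preserve \((X,Y_2,v)\). By the projection formula, these functors commute with tensoring by \(\calK\), as is also noted for \(\CH\) in \cite[\S3.1]{OR22}. Propositions~\ref{prop:CH} and~\ref{prop:braids} therefore give
\begin{equation}\label{eq:hom}
\HH_{m|k}(\beta)\cong\Hom(\one,\Phi_n(\beta)\otimes\calK)\cong\Hom(\calO_\Delta,\Cr_\beta\otimes\calK).
\end{equation}

\begin{lemma}\label{lem:central}
For \(\sigma=\sigma_i^{\pm1}\) we have \(\Phi_n(\sigma)\otimes\calK_1\cong\Phi_n(\sigma)\otimes\calK_2\).
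\end{lemma}

\begin{proof}
We work on the preimage of \(\Pi_i\) in \(\calX_n\), and put \(r=\dim\frn_F\). The matrices \(X\) allowed in \(S_i\) form a subbundle \(\frs\subset\frb_F\) of corank one, which is also contained in \(\frb_{F'}\). By \eqref{eq:gens}, \(\Phi_n(\sigma)\) is the sheaf \(\calO_{\{X\in\frs\}}\), twisted by a line bundle and shifted.

Let \(E=\frs^\perp\subset\gl_n\) be the orthogonal for the trace form. It has rank \(r+1\) and contains both \(\frn_F\) and \(\frn_{F'}\). Hence \(t=Y_1-Y_2\) is a section of \(E\). The section \(s=\Tr(X\,\cdot\,)\) of \(E^\vee\) is regular, its zero locus is \(\{X\in\frs\}\), and \(\langle s,t\rangle=W\).

The section \(t\) is regular as well. Where \(F\neq F'\), the equation \(Y_1=Y_2\) imposes \(\dim(\frn_F+\frn_{F'})=r+1\) conditions. Over the divisor \(F=F'\) it imposes \(r\) conditions, so the codimension is again \(r+1\).

By Lemma~\ref{lem:standard}(a), \(\Phi_n(\sigma)\) is therefore isomorphic to a shifted line bundle on the scheme \(\{t=0\}\). On this scheme \(\calK_1=\calK_2\).
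\end{proof}

\subsection{The adjunction formula and the first Markov move}

The definition of convolution and the projection formula give
\[(\calF\star\calG)\otimes\calK\cong\calF\star(\calG\otimes\calK_2),\qquad
(\calF\otimes\calK)\star\calG\cong\calF\star(\calG\otimes\calK_1).\]
Let \(\sigma=\sigma_i^{\pm1}\) and \(\calM=\Phi_n(\beta)\otimes\calK\). These identities and Lemma~\ref{lem:central} yield
\[\Phi_n(\sigma\beta)\otimes\calK\cong\Phi_n(\sigma)\star\calM,\qquad \Phi_n(\beta\sigma)\otimes\calK\cong\calM\star\Phi_n(\sigma).\]
Convolution with \(\Phi_n(\sigma^{-1})\) on either side is an equivalence. Hence
\[\Hom(\one,\Phi_n(\sigma)\star\calM)\cong\Hom(\Phi_n(\sigma^{-1}),\calM)\cong\Hom(\one,\calM\star\Phi_n(\sigma)).\]
By \eqref{eq:hom} and the full faithfulness of \(\Phi_{\kn}\), this is formula \eqref{eq:key}. Applying it to one letter of \(\alpha\) at a time proves Proposition~\ref{prop:move1}. \qed

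\subsection{A projective bundle}\label{sec:bundle}

\begin{lemma}\label{lem:bundle}
The map \(p:Z\to\Xr_{n-1}\times\CC\) is a \(\mathbb{P}^{n-1}\)-bundle with \(\calO(1)=\calL_1\), and
\[p_*\calO=\calO,\qquad p_*\calL_1^{-l}=0\quad(0<l<n),\qquad p_*\calL_1^{-n}=\bT^{1-n}\det\bar V^{-1}.\]
\end{lemma}

\begin{proof}
Let \((\bar X,\bar Y,\bar v)\) be the stable triple on \(\bar V\). On the base of \(p\), consider
\[d:\bQ\bar V\oplus\bQ^{-1}\bT^2\bar V\oplus\calO\to\bar V,\qquad d(u_1,u_2,u_3)=(\bar X-x_1)u_1+\bar Yu_2+u_3\bar v.\]
At each point the image of \(d\) contains \(\bar v\) and is preserved by \(\bar X\) and \(\bar Y\). So \(d\) is surjective, and \(\calU=\ker d\) is a bundle of rank \(n\) with \(\det\calU=\bT^{2n-2}\det\bar V\).

A point in a fiber of \(p\) is an extension of the given data by a line \(\calL_1\), on which \(X\) acts by \(x_1\) and \(Y_2\) acts by zero. Its flags are the preimages of the flags in \(\bar V\). Choose a splitting \(V=\calL_1\oplus\bar V\). The extension is then given by the \(\calL_1\)-components of \(X|_{\bar V}\), \(Y_2|_{\bar V}\) and \(v\). Together they form a linear map \(\lambda\) from the source of \(d\) to \(\calL_1\).

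A change of splitting adds to \(\lambda\) an arbitrary map that factors through \(d\). Thus the extension is equivalent to the datum of \(\lambda|_\calU\). It is unstable exactly when \(v\) generates a complement of \(\calL_1\). This means that \(\lambda=0\) for some splitting, that is, \(\lambda|_\calU=0\).

The description holds in families, so \(Z\) is the bundle of rank one quotients \(\calU\to\calL_1\). The formulas are now the usual ones for a projective bundle, the last being \(p_*\calO(-n)=\det\calU^{-1}[1-n]\).
\end{proof}

\subsection{The second Markov move}

Let \(\sigma=\sigma_1^{\pm1}\). Put \(\delta=0\) for the positive sign and \(\delta=1\) for the negative sign, so that \(\Cr_{\sigma^{-1}}=\bq^{-1}\calO_{S_1}(-\delta R_1)\). By \eqref{eq:key}, \eqref{eq:ind} and adjunction,
\begin{equation}\label{eq:onZ}
\HH_{m|k}(\sigma(1\sqcup\beta))\cong\Hom_Z\bigl(\iota^*\Cr_{\sigma^{-1}},\ p^*(\Cr_\beta\boxtimes\calO_\CC)\otimes\calK\bigr).
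\end{equation}
We break both arguments into pull-backs along \(p\) twisted by powers of \(\calL_1\).

\emph{The second argument.} Let \(\bar\calK\) be the Koszul complex on \(\Xr_{n-1}\), and put \(\calG=(\Cr_\beta\otimes\bar\calK)\boxtimes\calO_\CC\). On \(Z\), the inclusion \(\Lambda^\bullet\bar V^\vee\subset\Lambda^\bullet V^\vee\) makes \(p^*\bar\calK\) a subcomplex of \(\calK\), with quotient \(\ba\,\calL_1^{-1}\otimes p^*\bar\calK\). So the second argument is an extension of the two objects
\[\ba^e\,\calL_1^{-e}\otimes p^*\calG,\qquad e=0,1.\]

\emph{The first argument.} The subvariety \(Z\) is the zero locus of the natural map \(F_1'\to V/F_1\), a regular section of a bundle of rank \(n-1\). On \(S_1\) this map takes values in the line \(F_2/F_1\), and as a map to that line it cuts out the divisor \(R_1\). Restricting the Koszul resolution of \(\calO_Z\) to \(S_1\), we get
\[\Tor_j(\calO_{S_1},\calO_Z)=\Lambda^j\bigl(\calL_1\otimes(V/F_2)^\vee\bigr)\big|_{R_1}.\]
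Now \(\calO_{R_1}=p^*\calO_\Gamma\), where \(\Gamma\subset\Xr_{n-1}\times\CC\) is the locus on which the two flags agree and \(x_1=x_2\). The function \(x_2\) and the bundles \(\calL_2\), \(V/F_2\) come from \(\Xr_{n-1}\). By Lemma~\ref{lem:standard}(b), the first argument is an iterated extension of the objects
\[\bq^{-1}\bT^{-j}\,\calL_1^{\,j+\delta}\otimes p^*\bigl(\Lambda^j(V/F_2)^\vee\otimes\calL_2^{-\delta}\otimes\calO_\Gamma\bigr),\qquad 0\le j\le n-2.\]

\emph{Conclusion.} It follows that \eqref{eq:onZ} is assembled, by long exact sequences, from the spaces
\[\bq\,\bT^j\ba^e\;\Hom\bigl(\calO_\Gamma,\ \calG\otimes\Lambda^j(V/F_2)\otimes\calL_2^{\delta}\otimes p_*\calL_1^{-(j+e+\delta)}\bigr).\]
By Lemma~\ref{lem:bundle}, all but one of them vanish.
\begin{itemize}
\item If \(\delta=0\), then \(0\le j+e\le n-1\). Only \(j=e=0\) contributes, and it gives \(\bq\,\Hom(\calO_\Gamma,\calG)\).
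\item If \(\delta=1\), then \(1\le j+e+1\le n\). Only \(j=n-2\), \(e=1\) contributes. Since \(\Lambda^{n-2}(V/F_2)\otimes\calL_2=\det\bar V\), it gives \(\bq\,\ba\bT^{-1}\Hom(\calO_\Gamma,\calG)\).
\end{itemize}

Finally, \(\calO_\Gamma\) is the cone of the map
\[x_1-x_2:\ \bQ\,\calO_{\Delta\times\CC}\to\calO_{\Delta\times\CC},\]
where \(\Delta\) now lies in \(\Xr_{n-1}\). By \eqref{eq:hom} we have \(\Hom(\calO_{\Delta\times\CC},\calG)=\HH_{m|k}(\beta)[x_1]\). On this space \(x_1-x_2\) acts injectively, with cokernel \(\HH_{m|k}(\beta)\). Hence
\[\Hom(\calO_\Gamma,\calG)\cong\bQ^{-1}\bT\,\HH_{m|k}(\beta).\]
Substituting this in the two cases proves Proposition~\ref{prop:move2}. \qed

\section{Euler characteristic and concluding remarks}

\subsection{Skein relation}

Lemma~\ref{lem:bundle} and induction on \(n\) show that \((x_1,\dots,x_n):\Delta\to\CC^n\) is a projective morphism. By \eqref{eq:hom}, \(\HH_{m|k}(\beta)\) is the hypercohomology of a two-periodic complex of coherent sheaves on \(\Delta\). It is therefore a finitely generated \(\CC[x_1,\dots,x_n]\)-module. In particular it is finite dimensional in each \(\bq\)-degree, and its Euler characteristic \(\chi(\beta)\in\mathbb{Z}((\bq))\), obtained by setting \(\bT=-1\), is defined.

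By \eqref{eq:gens} there are exact sequences of sheaves
\[0\to\Cr_{\sigma_i}\to\Cr_{\sigma_i^{-1}}\to\bq^{-1}\calO_{R_i}\to0,\qquad
0\to\bq^2\calO_\Delta\xrightarrow{x_i-x_{i+1}}\calO_\Delta\to\calO_{R_i}\to0.\]
Apply \(\Hom(-,\Cr_\beta\otimes\calK)\) to both. Formulas \eqref{eq:key} and \eqref{eq:hom} give
\begin{equation}\label{eq:skein}
\chi(\sigma_i\beta)-\chi(\sigma_i^{-1}\beta)=\bq(1-\bq^{-2})\chi(\beta)=(\bq-\bq^{-1})\chi(\beta).
\end{equation}

\subsection{The unknot and the end of the proof}

For \(n=1\) we have \(\Xr_1=\Delta=\CC\) and \(Y_2=0\). So \(\HH_{m|k}(1)\) is the homology of \(\ba\,\CC[x]\to\CC[x]\), where the map is \(x^m\) for \(k=0\) and zero for \(k>0\). In both cases
\begin{equation}\label{eq:unknot}
\chi(1)=\frac{1-\bq^{2N}}{1-\bq^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monomial in the theorem is unchanged by conjugation. A positive stabilization multiplies it by \(\bq\bT^{-1}\), and a negative one multiplies it by \(\bq^{1-2N}\bT^{1-2k}=\bq\ba^{-1}\). These factors cancel the shifts in Proposition~\ref{prop:move2}. Together with Proposition~\ref{prop:move1} and Markov's theorem, this proves invariance.

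Since \(n-w-c\) is even, the Euler characteristic of the shifted space is
\[(-1)^w\,\bq^{\,n-N(n-w)}\chi(\beta).\]
By \eqref{eq:skein} and \eqref{eq:unknot}, this link invariant satisfies both relations \eqref{eq:P} on closed braids. These relations determine it, because a Markov trace on the Hecke algebras is determined by its parameters and its value on one strand \cite[\S5]{Jones}. Hence it equals \(P\).
\end{proof}

\subsection{Remarks}

The monomial \(x^my^k\) enters the proof of the Markov moves only through the section \(X^mY^kv\). One may replace this section by zero and treat \(\ba\) as a third grading. The same argument then gives the invariance of the triply graded homology of \cite{OR16}.

For \(m=k\) the Euler characteristic vanishes, as does the unreduced \(\gl(m|m)\) invariant. The conjectures of \cite{OR22} on Khovanov--Rozansky homology and on the symmetry of \(\HH_{m|m}\) are not addressed here.

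\end{document}
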